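\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\clo}{\mathcal{O}}
\newcommand{\clr}{\mathcal{R}}
\newcommand{\clx}{\mathcal{X}}
\newcommand{\cll}{\mathcal{L}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\clm}{\mathcal{M}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\ran}{ran}

\newtheorem{Question}{\sc Problem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Inner projections and finite defect]{Inner projections and the finite defect problem on the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A submodule of the Hardy space over the unit ball has finite defect if its reproducing kernel is the Szeg\H{o} kernel times a kernel of finite rank. We determine all such submodules of $H^2(\B_2)$: they are the products of an inner function with a submodule of finite codimension. This settles Guo's finite defect problem for the Hardy space in two variables. In every dimension $n\geq 2$, and for both the Hardy and the Bergman space, we also settle the problem for the submodules that contain a function bounded away from zero near one boundary point.
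\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec intro}

This paper asks which shift invariant subspaces on the unit ball have a reproducing kernel that can be written down with finitely many functions. For the Hardy space in two variables, the answer is given by inner projections and their finite rank perturbations. We begin with the setting.

Let $\B_n$ be the open unit ball of $\C^n$, and put $\rho(z,w)=1-\langle z,w\rangle$. The Hardy space $H^2(\B_n)$ and the Bergman space $L^2_a(\B_n)$ have the reproducing kernel
\[
K_w(z)=K(z,w)=\rho(z,w)^{-s},
\]
with $s=n$ and $s=n+1$, respectively. A \textit{submodule} of either space is a closed subspace $\cls$ invariant under $M_{z_1},\ldots,M_{z_n}$. It is then invariant under multiplication by every function in $H^\infty(\B_n)$. We write $P_\cls$ for the orthogonal projection onto $\cls$, and set $k_w=P_\cls K_w$ and $K_\cls(z,w)=k_w(z)$.

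A function $\vp\in H^\infty(\B_n)$ is \textit{inner} if $|\vp|=1$ a.e.\ on the sphere. Nonconstant inner functions exist in all dimensions \cite{Al}. Following \cite{DPS}, we call $P_{\vp H^2(\B_n)}=M_\vp M_\vp^*$ an \textit{inner projection}.

\begin{defn}
Let $\cls$ be a submodule, let $T_a=M_{z_a}|_\cls$, and let $\Phi(X)=\sum_a T_aXT_a^*$. The \textit{defect operator} of $\cls$ is
\[
\Delta=(\mathrm{id}-\Phi)^s(I_\cls).
\]
We say that $\cls$ has \textit{finite defect} if $\Delta$ has finite rank.
\end{defn}

Since $T_a^*k_w=\bar w_ak_w$, we have $\langle\Delta k_w,k_z\rangle=K_\cls(z,w)/K(z,w)$. Thus $\cls$ has finite defect exactly when
\[
K_\cls(z,w)=K(z,w)\sum_{j=1}^m\pm f_j(z)\overline{f_j(w)}
\]
for finitely many analytic functions $f_j$. In the Hardy space of the disc, Beurling's theorem says that one function always suffices. In several variables there is the following \textit{finite defect problem}, which Guo \cite{G1} studied with an emphasis on submodules generated by polynomials.

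\begin{Question}[Guo]\label{prob}
Let $n\geq2$. Which submodules of $H^2(\B_n)$, and of $L^2_a(\B_n)$, have finite defect?
\end{Question}

Our main result answers this for $H^2(\B_2)$, with no assumption on the submodule.

\begin{thm}\label{thm intro main}
For a nonzero submodule $\cls$ of $H^2(\B_2)$, the following are equivalent:
\begin{enumerate}
\item $\cls$ has finite defect.
\item $P_\cls$ differs from an inner projection by an operator of finite rank.
\item $\cls=\vp\cls_0$ for an inner function $\vp$ and a submodule $\cls_0$ of finite codimension.
\end{enumerate}
The function $\vp$ in (3) is unique up to a unimodular constant.
\end{thm}

Part of the proof parallels the work of Debnath, Pradhan and Sarkar \cite{DPS} on commuting inner projections over the polydisc (see \cite{BS, ZT} for later developments). They attach to the projections an operator whose commutation relations with the shifts show that it has a symbol. Their hypothesis makes this Toeplitz operator a partial isometry, and the inner factors are then read off from the symbol. We too obtain an inner factor from a symbol, working modulo finite rank operators. Their structure theorem is particular to the polydisc, and the commutation relations that we need come instead from the following result.

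\begin{thm}\label{thm intro comm}
Let $T_1,T_2$ be commuting operators with $T_1^*T_1+T_2^*T_2=I$, and let $D=I-T_1T_1^*-T_2T_2^*$. If $D-T_1DT_1^*-T_2DT_2^*$ has finite rank, then so does $T_aD-DT_a-DT_aD$ for $a=1,2$.
\end{thm}

Formally, this says that $D^{-1}$ has the same commutators with the shifts as the radial derivative. The difference of the two should therefore have a symbol, and $\vp$ will be found by integrating that symbol.

By a separate argument, we reach all dimensions and the Bergman space under a local hypothesis.

\begin{thm}\label{thm intro local}
Let $n\geq2$, and let $\cls$ be a submodule of $H^2(\B_n)$ or $L^2_a(\B_n)$. Suppose $\liminf_{z\to p}|f(z)|>0$ for some $f\in\cls$ and some $p\in\partial\B_n$. Then $\cls$ has finite defect if and only if it has finite codimension.
\end{thm}

This covers every submodule that contains a nonzero function of the ball algebra, and in particular every nonzero submodule generated by polynomials. Without the local hypothesis, we do not settle Problem \ref{prob} for the Bergman space, or for the Hardy space with $n\geq3$.

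We add some remarks on the history of the problem. It goes back to Arveson \cite{Ar}, who showed that a nonzero graded submodule of the Drury--Arveson space has finite defect only if it has finite codimension. For submodules of that space which are not graded, see Fang \cite{Fa} and Guo \cite{G2}. Most recently, Wang, Zhang and Zhu solved the problem in infinitely many variables \cite{WZZ1}, and for a class of complete Nevanlinna--Pick kernels in finitely many variables \cite{WZZ2}. For the kernels $\rho^{-s}$ with $s\geq2$, the closest results known to us are those of Guo \cite{G1}, and those of Chavan and Kumari \cite{CK} on graded submodules.

The Hardy space differs from the Drury--Arveson space in three respects. Its defect operators need not be positive. Finite defect does not force the commutators $[P_\cls,M_{z_a}]$ to have finite rank. Finally, it does not force finite codimension. All three appear in Example \ref{ex 1}.

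Section \ref{sec comm} proves Theorem \ref{thm intro comm}, and Section \ref{sec symbol} constructs the symbols. Theorems \ref{thm intro main} and \ref{thm intro local} are proved in Sections \ref{sec Guo} and \ref{sec local}. Section \ref{sec ex} contains examples.

\section{Spherical isometries of finite defect}\label{sec comm}

In this section we establish the commutation relations on which the classification rests. The indices $a,b$ take the values $1,2$. For linear maps, $X\equiv Y$ means that $X-Y$ has finite dimensional range.

Let $T_1,T_2$ be commuting operators on a Hilbert space $\cls$ with $T_1^*T_1+T_2^*T_2=I$. By Athavale's theorem \cite{At}, they extend to commuting normal operators $N_1,N_2$. For a submodule of $H^2(\B_2)$ we take the coordinate multiplications on $L^2(\partial\B_2)$. Put $H_a=(I-P_\cls)N_a^*|_\cls$. Then
\begin{equation}\label{eq hankel}
[T_a^*,T_b]=H_b^*H_a\quad\text{and}\quad D=I-\Phi(I)=H_1^*H_1+H_2^*H_2 .
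\end{equation}

\begin{thm}\label{thm comm}
If $\Phi(D)\equiv D$, then
\begin{equation}\label{eq comm1}
T_aD\equiv DT_a(I+D)
\end{equation}
and
\begin{equation}\label{eq comm2}
(I+D)T_a^*T_b\equiv T_bT_a^*+\delta_{ab}D .
\end{equation}
\end{thm}

\begin{proof}
As $D\geq0$, we have $0\leq\Phi^m(I)\leq I$ for all $m$. Also
\[
I-\Phi^m(I)=\sum_{j<m}\Phi^j(D)\equiv mD .
\]
Hence $D$ is compact, and by \eqref{eq hankel} so is each $[T_a^*,T_b]$.

From now on we compute in the $*$-algebra of bounded operators modulo finite rank operators. Every Fredholm operator is invertible there, so we may define
\[
E=(I-D)^{-1},\qquad \alpha=(I+D)^{-1},\qquad \beta=(I-2D)^{-1}.
\]
Put $W_1=-T_2^*$ and $W_2=T_1^*$, and define
\[
\Psi(X)=\sum_aT_a^*XT_a,\qquad \Gamma(X)=\sum_aW_a^*XT_a=T_1XT_2-T_2XT_1 .
\]
Note that $\Psi(I)=I$, $\Gamma(I)=0$, $\Phi(I)=I-D$ and $\Phi(D)=D$.

\smallskip
\noindent\textsf{Step 1: Product rules.} The matrix
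\[
U=\begin{pmatrix}T_1&W_1\\T_2&W_2\end{pmatrix}
\]
satisfies $U^*U=I\oplus(I-D)$, and $UU^*-I$ is compact. So $U$ is invertible, with inverse $(I\oplus E)U^*$. This gives
\begin{equation}\label{eq frame}
T_aT_b^*+W_aEW_b^*=\delta_{ab}I .
\end{equation}
Adding the two diagonal identities, we get $\Psi(E)=I+D$. Multiplying \eqref{eq frame} on the right by $XT_b$ or by $XW_b$, and summing over $b$, we get
\begin{align}
XT_a&=T_a\Psi(X)+W_aE\,\Gamma(X),\label{eq XT}\\
XW_a&=T_a\Gamma(X^*)^*+W_aE\,\Phi(X).\label{eq XW}
\end{align}
In turn, \eqref{eq XT} yields
\begin{align}
\Gamma(YX)&=\Gamma(Y)\Psi(X)+\Phi(Y)E\,\Gamma(X),\label{eq GYX}\\
\Psi(YX)&=\Psi(Y)\Psi(X)+\Gamma(Y^*)^*E\,\Gamma(X).\label{eq PYX}
\end{align}

\smallskip
\noindent\textsf{Step 2: An intertwining relation.} Set $A=\Gamma(D)$. Applying \eqref{eq GYX} to $(I-D)E=I$, we find
\begin{equation}\label{eq GE}
E\,\Gamma(E)=\beta A(I+D).
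\end{equation}
Hence \eqref{eq XT} with $X=E$ reads
\begin{equation}\label{eq ET}
ET_a-T_a(I+D)=W_a\beta A(I+D).
\end{equation}
Take adjoints, and recall the definition of $W_1$ and $W_2$. The two resulting identities are
\[
(I+D)W_a-W_aE=(I+D)A^*\beta T_a .
\]
By \eqref{eq XW} with $X=D$, and since $ED=E-I$, the left side equals $T_aA^*$. Therefore $(\alpha T_a)A^*=A^*(\beta T_a)$. It follows that $A^*$ also intertwines the commutators $[\alpha T_1,\alpha T_2]$ and $[\beta T_1,\beta T_2]$, that is,
\begin{equation}\label{eq inter}
\alpha\,\Gamma(\alpha)A^*=A^*\beta\,\Gamma(\beta).
\end{equation}

\smallskip
\noindent\textsf{Step 3: Positivity.} We show that the two sides of \eqref{eq inter} have essentially opposite signs. Put $B=I-2\Psi(D)$. Applying \eqref{eq GYX} to $(I+D)\alpha=I$ and to $\beta(I-2D)=I$, we get
\[
\Gamma(\alpha)=-(I-D)A\Psi(\alpha),\qquad \Gamma(\beta)B=2\Phi(\beta)EA .
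\]
Thus \eqref{eq inter}, multiplied on the right by $B$, becomes
\begin{equation}\label{eq two}
\alpha(I-D)A\Psi(\alpha)A^*B+2A^*\beta\Phi(\beta)EA=0 .
\end{equation}
Next, \eqref{eq PYX} applied to $E(I-D)=I$, together with \eqref{eq GE}, gives $I-\Psi(D)=\alpha+A^*\beta A$. Hence
\[
\alpha(I-D)=2\alpha-I=B-2A^*\beta A .
\]
With this substitution, \eqref{eq two} takes the form $Z^*GZ=0$, where
\[
Z=\begin{pmatrix}A^*B\\A\end{pmatrix},\qquad
G=\begin{pmatrix}\Psi(\alpha)&0\\-2\beta A^2\Psi(\alpha)&2\beta\Phi(\beta)E\end{pmatrix}.
\]
Now $G$ is a compact perturbation of $I\oplus2I$. So its real part is represented by an operator $G_0\geq\frac12I$. The operator $Z^*G_0Z$ has finite rank, and therefore so does $Z$. This proves that $A=0$.

Now \eqref{eq ET} says that $ET_a=T_a(I+D)$, and multiplying on the left by $I-D$ gives \eqref{eq comm1}. Taking adjoints gives $W_aE=(I+D)W_a$. Inserting this in \eqref{eq frame}, we obtain the four identities \eqref{eq comm2}.
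\end{proof}

\section{Symbols modulo finite rank}\label{sec symbol}

The purpose of this section is to turn \eqref{eq comm1} into a differential equation. Let $\clo$ be the ring of analytic functions on $\B_2$, and let $\clm$ be the ring of quotients $g/h$ with $g,h\in\clo$ and $h(0)\neq0$. We write $\partial_a=\partial/\partial z_a$ and $R=z_1\partial_1+z_2\partial_2$. Recall that on $H^2=H^2(\B_2)$,
\begin{equation}\label{eq adj}
M_{z_a}^*=(R+2)^{-1}\partial_a,\qquad I-\sum_aM_{z_a}M_{z_a}^*=(R+1)^{-1}.
\end{equation}

A map from $\B_2$ to a complex vector space $\cll$ will be called \textit{elementary} if it is an analytic map into a finite dimensional subspace. These maps form the algebraic tensor product $\clo\otimes\cll$. Our first lemma is a form of the exactness of the Koszul complex. It uses the standard fact that $\clo$ is flat over $\C[z]=\C[z_1,z_2]$, which follows from the corresponding local statement \cite{Se} and Cartan's Theorem B.

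\begin{lem}\label{lem koszul}
Let $\tau_1,\tau_2$ be commuting linear maps on $\cll$, and let $u:\B_2\to\cll$ be any map. If $(\tau_a-z_a)u(z)$ is elementary for $a=1,2$, then there is an elementary map $v$ such that
\[
(\tau_a-z_a)(u(z)-v(z))=0\qquad(z\in\B_2,\ a=1,2).
\]
\end{lem}

\begin{proof}
Write $d_a=\tau_a-z_a$. The maps $f_a=d_au$ satisfy $d_2f_1=d_1f_2$. It suffices to show that every solution of this equation in $\clo\otimes\cll$ has the form $f_a=d_av$ with $v\in\clo\otimes\cll$. By flatness, it is enough to do so in $\C[z]\otimes\cll$.

There we can divide and write $f_1=d_1v+r$, with $r$ independent of $z_1$. Then $d_2r=d_1(f_2-d_2v)$. Comparing degrees in $z_1$ gives $f_2=d_2v$ and $d_2r=0$. Comparing degrees in $z_2$ gives $r=0$.
\end{proof}

For the rest of this section, $\cls$ is a submodule of $H^2$ of finite defect which contains a function that does not vanish at $0$. We put $\clf=\ran\Delta$. As $\Delta=D-\Phi(D)$, Theorem \ref{thm comm} applies. The use of boundary values in the next lemma is in the spirit of \cite{GRS}.

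\begin{lem}\label{lem eigen}
For all $\lambda$ in some nonempty open subset of $\B_2$,
\[
\ker(T_1^*-\bar\lambda_1)\cap\ker(T_2^*-\bar\lambda_2)=\C k_\lambda .
\]
\end{lem}

\begin{proof}
Let $e$ belong to the left side, and put $g=\Delta e\in\clf$. Then $g=\rho(\cdot,\lambda)^2e$, so $e=gK_\lambda$. Moreover, $\langle e,fK_\lambda\rangle=K(\lambda,\lambda)\langle e,f\rangle$ for all $f\in\cls$. Hence
\begin{equation}\label{eq poisson}
\|g\|^2=\langle e,\Delta g\rangle=\frac{\langle gK_\lambda,(\Delta g)K_\lambda\rangle}{K(\lambda,\lambda)}=\mathcal P[g\,\overline{\Delta g}](\lambda),
\end{equation}
where $\mathcal P$ is the invariant Poisson integral.

By Kor\'anyi's theorem \cite[Section 5.4]{Ru}, the Poisson integral of an $L^1$ function converges admissibly to that function almost everywhere. Since $\dim\clf<\infty$, there is a point $\zeta\in\partial\B_2$ such that
\[
f(\lambda)\to f(\zeta),\qquad \mathcal P[f\bar h](\lambda)\to f(\zeta)\overline{h(\zeta)}
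\]
as $\lambda\to\zeta$ in a fixed open admissible region. The convergence is uniform for $f,h$ in bounded subsets of $\clf$.

Suppose the assertion fails at points $\lambda_j\to\zeta$ of this region. Then there are nonzero eigenvectors $e_j\perp k_{\lambda_j}$. The corresponding functions $g_j$ vanish at $\lambda_j$. We may assume that $\|g_j\|=1$ and that $g_j\to g$ in $\clf$. Then $g(\zeta)=0$, whereas \eqref{eq poisson} gives $1=g(\zeta)\overline{(\Delta g)(\zeta)}$. So the assertion holds at all points of the region that are close to $\zeta$.
\end{proof}

The two lemmas give a criterion for the existence of a symbol.

\begin{prop}\label{prop symbol}
Let $\cld$ be a dense subspace of $\cls$, and let $X:\cld+T_1\cld+T_2\cld\to\clo$ be linear. Suppose that each functional $f\mapsto(Xf)(z)$ is bounded in the norm of $\cls$, and that $XT_a\equiv z_aX$ on $\cld$. Then there is $\psi\in\clm$ such that $X\equiv\psi$ on $\cld$.
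\end{prop}

\begin{proof}
Let $u(z)\in\cls^*$ extend $f\mapsto(Xf)(z)$. For fixed $a$, write
\[
(XT_a-z_aX)f=\sum_jl_j(f)g_j\qquad(f\in\cld),
\]
with finitely many linearly independent $g_j\in\clo$. Each $l_j$ is a linear combination of point evaluations of the left side, and so is bounded. Thus $u(z)(T_a-z_a)$ is elementary.

By Lemma \ref{lem koszul}, there is an elementary $v:\B_2\to\cls^*$ such that $(u(z)-v(z))(T_a-z_a)=0$. For $f\in\cld$, define $X_0f\in\clo$ by $(X_0f)(z)=(u(z)-v(z))f$. By Lemma \ref{lem eigen}, the functional $u(z)-v(z)$ is a multiple of evaluation at $z$ for all $z$ in an open set. Hence $hX_0f=fX_0h$ for all $f,h\in\cld$. Choose $h\in\cld$ with $h(0)\neq0$, and put $\psi=(X_0h)/h$.
\end{proof}

We want to apply this to $D^{-1}-(R+1)$, and must first deal with the unboundedness of $D^{-1}$. Since $\Phi(I)$ is dominated by the compression of $\sum_aM_{z_a}M_{z_a}^*$ to $\cls$, \eqref{eq adj} gives
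\begin{equation}\label{eq lower}
\langle Df,f\rangle\geq\langle(R+1)^{-1}f,f\rangle\qquad(f\in\cls).
\end{equation}
In particular, $D$ is injective. Let $\clr=\ran D^{1/2}$, with the Hilbert space norm $\|D^{1/2}f\|_\clr=\|f\|$. Then $\clr$ is dense in $\cls$, and $\ran D$ is dense in $\clr$. Part (2) of the next lemma adapts a familiar property of self-commutators of subnormal operators (see \cite{Xi}).

\begin{lem}\label{lem range}
The following hold:
\begin{enumerate}
\item $D$ and $[T_a^*,T_b]$ map $\cls$ boundedly into $\clr$.
\item For each $h\in H^\infty(\B_2)$, the operator $(M_h|_\cls)^*$ acts boundedly on $\clr$.
\item The space $\clr_1=\{f\in\clr:T_1f,T_2f\in\clr\}$ is closed and has finite codimension in $\clr$, and $T_a:\clr_1\to\clr$ is bounded.
\item There is an ideal $\mathcal I_0\subseteq\C[z]$ of finite codimension such that $q(T_1^*,T_2^*)\clr\subseteq\clr_1$ for all $q\in\mathcal I_0$. Moreover, $\clr_1$ is dense in $\cls$.
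\end{enumerate}
\end{lem}

\begin{proof}
All the boundedness claims follow from the closed graph theorem. By \eqref{eq hankel} and Douglas's range inclusion theorem \cite{Do}, we have $\clr=\ran H_1^*+\ran H_2^*$, which gives (1).

The space $L^2(\partial\B_2)\ominus\cls$ is invariant under multiplication by $\bar h$. For $g$ in this space,
\[
(M_h|_\cls)^*H_a^*g=P_\cls(\bar hz_ag)=H_a^*(\bar hg),
\]
which gives (2).

Next, $T_aDT_a^*\leq\Phi(D)\leq D+|\Delta|$, so $T_a\clr\subseteq\clr+\clf$ by Douglas's theorem. As $\clr+\clf$ is a finite dimensional extension of $\clr$, this gives (3).

By (1) and (2), $\clr_1$ is invariant under $T_1^*$ and $T_2^*$. Let $\mathcal I_0$ be the annihilator of the finite dimensional module $\clr/\clr_1$. For $q\neq0$, the operator $q(T_1^*,T_2^*)$ has an injective adjoint, so it maps $\clr$ onto a dense subspace of $\cls$. This gives (4).
\end{proof}

\begin{prop}\label{prop radial}
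There is $\psi\in\clm$ such that $(R+1+\psi)D\equiv I$ on $\cls$.
\end{prop}

\begin{proof}
By \eqref{eq lower}, the map $D^{-1}-(R+1)$ on $\ran D$ extends to a continuous map $\theta:\clr\to\clo$. By \eqref{eq comm1}, the vectors $h\in\cls$ with $T_aDh=DT_a(h+Dh)$, $a=1,2$, form a subspace of finite codimension. For such $h$, the vector $f=Dh$ satisfies
\[
D^{-1}T_af=z_aD^{-1}f+z_af .
\]
The operator $R+1$ satisfies the same identity. By continuity and Lemma \ref{lem range}(3), there is a closed subspace $\clr_0\subseteq\clr_1$, of finite codimension in $\clr$, such that
\begin{equation}\label{eq theta}
\theta T_af=z_a\theta f\qquad(f\in\clr_0).
\end{equation}
We will show that a finite rank correction makes the point evaluations of $\theta$ bounded in the norm of $\cls$.

Let $\clx$ be the space of all linear functionals on $\cls$, bounded or not, whose restriction to $\clr$ is continuous for $\|\cdot\|_\clr$. By Lemma \ref{lem range}, the operators $T_a$ and $(M_h|_\cls)^*$ act on $\clx$ by composition on the right. Let $\clx_0$ consist of those $u\in\clx$ for which $u|_\clr$ is bounded in the norm of $\cls$. This subspace is invariant under each $(M_h|_\cls)^*$. Let $\clx_1$ consist of those $u\in\clx$ such that $u\,q(T^*)\in\clx_0$ for all $q$ in some ideal of finite codimension, where $T^*=(T_1^*,T_2^*)$. Equivalently, $u$ generates a finite dimensional $T^*$-invariant subspace of $\clx/\clx_0$.

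We claim that $\clx_1$ is invariant under $T_a$. Let $u\in\clx_1$, with ideal $\mathcal I$. For $q\in\mathcal I$ and $q_0\in\mathcal I_0$,
\[
uT_a\,q(T^*)q_0(T^*)=\big(u\,q(T^*)\big)T_aq_0(T^*)+u\,[T_a,q(T^*)]\,q_0(T^*).
\]
The first term lies in $\clx_0$ because $T_aq_0(T^*)\clr\subseteq\clr$. The second lies in $\clx_0$ because $[T_a,q(T^*)]$ maps $\cls$ boundedly into $\clr$, by parts (1) and (2) of Lemma \ref{lem range}. Since $\mathcal I\mathcal I_0$ has finite codimension, the claim follows.

Extend $\theta$ in any way to a linear map $\cls\to\clo$, and define $u(z)\in\clx$ by $u(z)f=(\theta f)(z)$. By \eqref{eq theta}, $u(z)(T_a-z_a)$ is elementary as a map into $\clx/\clx_0$. We apply Lemma \ref{lem koszul} to $\cll=\clx/\clx_1$. It gives an elementary $v:\B_2\to\clx$ such that $y=u-v$ satisfies $y(z)(T_a-z_a)\in\clx_1$. Modulo $\clx_0$, the maps $y(z)(T_a-z_a)$ are still elementary. They are therefore analytic maps into a single finite dimensional $T^*$-invariant subspace $\Lambda$ of $\clx/\clx_0$. Now
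\[
y(z)\Big(I-\sum_az_aT_a^*\Big)=y(z)D+\sum_ay(z)(T_a-z_a)T_a^*,
\]
and $y(z)D\in\clx_0$. By Lemma \ref{lem range}(2), the operator $I-\sum_az_aT_a^*$ acts invertibly on $\clx/\clx_0$, and hence on $\Lambda$. It follows that $y$, and so also $u$, is elementary modulo $\clx_0$.

Thus there are finitely many $c_j\in\clo$ and $l_j\in\clx$ such that the map
\[
Xf=\theta f-\sum_jl_j(f)c_j\qquad(f\in\clr)
\]
has point evaluations bounded in the norm of $\cls$. By \eqref{eq theta}, Proposition \ref{prop symbol} applies with $\cld=\clr_1$. So there is $\psi\in\clm$ with $\theta\equiv\psi$ on $\clr_1$, and hence on $\clr$. Composing with $D$ gives the result.
\end{proof}

\section{An answer to Guo's problem in two variables}\label{sec Guo}

In this section we integrate the symbol and show that the result is inner. A function on a product set is a \textit{finite rank kernel} if it is a finite sum of products $f(z)g(w)$. Equivalently, all sufficiently large determinants formed from its values vanish. For real analytic functions on a product of domains, this property therefore passes from any open subset to the whole product. We use $\equiv$ also for kernels that differ by a finite rank kernel.

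\begin{prop}\label{prop kernel}
Let $\cls$ be as in Section \ref{sec symbol}. Then there is a nonzero $\vp\in\clo$ such that
\[
K_\cls(z,w)\equiv\vp(z)\overline{\vp(w)}K(z,w).
\]
\end{prop}

\begin{proof}
Let $\psi$ be as in Proposition \ref{prop radial}, and put $L=R+\psi$. Then $(L+1)D\equiv I$, and so $(L+1)(I+D)\equiv L+2$. Applying $L+1$ to \eqref{eq comm2}, we get
\[
(L+2)T_a^*T_b\equiv z_b(L+2)T_a^*+\delta_{ab}I .
\]
Thus $X_a=(L+2)T_a^*-\partial_a$ satisfies $X_aT_b\equiv z_bX_a$ on $\cls$. After multiplying $X_a$ by a denominator of $\psi$, we may apply Proposition \ref{prop symbol}. We obtain $\psi_a\in\clm$ such that
\begin{equation}\label{eq nabla}
(L+2)T_a^*\equiv\nabla_a,\quad\text{where }\nabla_a=\partial_a+\psi_a .
\end{equation}
It follows that $\sum_az_a\nabla_a\equiv(L+1)(I-D)\equiv L$. A multiplication operator of finite rank is zero, so $L=z_1\nabla_1+z_2\nabla_2$.

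Put $\omega=[\nabla_1,\nabla_2]=\partial_1\psi_2-\partial_2\psi_1$. Then
\[
\nabla_1L=(L+1)\nabla_1+z_2\omega,\qquad\nabla_2L=(L+1)\nabla_2-z_1\omega .
\]
Since $T_1^*$ and $T_2^*$ commute, \eqref{eq nabla} gives $\nabla_1T_2^*\equiv\nabla_2T_1^*$. Hence, on $\cls$,
\[
\omega\equiv\nabla_1(L+2)T_2^*-\nabla_2(L+2)T_1^*\equiv\omega(z_1T_1^*+z_2T_2^*)=\omega(I-D).
\]
So $\omega D\equiv0$. As $D$ is injective, we conclude that $\omega=0$.

There is therefore a zero-free analytic function $\eta$ near $0$ such that $\nabla_af=\eta\,\partial_a(f/\eta)$. Let $\cll$ be the space of analytic germs at $0$, with the commuting maps $\tau_a=(R+2)^{-1}\partial_a$. Define $Y:\cls\to\cll$ by $Yf=f/\eta$. Then \eqref{eq nabla} says that $\tau_aY-YT_a^*$ has finite rank. The Taylor coefficients of $(\tau_aY-YT_a^*)f$ are bounded functionals of $f$. Hence
\[
(\tau_a-w_a)Yk_{\bar w}=(\tau_aY-YT_a^*)k_{\bar w}
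\]
is an elementary function of $w$. By Lemma \ref{lem koszul}, $Yk_{\bar w}$ is, up to an elementary map, a germ $g$ with $\tau_ag=w_ag$. Such a germ satisfies $Rg=(z_1w_1+z_2w_2)(R+2)g$, which forces $g=g(0)K_{\bar w}$. We obtain $c\in\clo$ such that, for $z$ and $w$ near $0$,
\[
K_\cls(z,w)\equiv\eta(z)\overline{c(w)}K(z,w).
\]

Put $h=c/\eta$, with homogeneous expansion $\sum_mh_m$. Since $K_\cls$ is Hermitian, the kernel $(h(z)-\overline{h(w)})K(z,w)$ has finite rank. For $m\geq1$, its component of bidegree $(m+j,j)$ is
\[
(j+1)h_m(z)\langle z,w\rangle^j .
\]
This has rank $j+1$ unless $h_m=0$. Letting $j\to\infty$, we see that $h$ is constant. The components of bidegree $(j,j)$ show in the same way that $h$ is real. If $h\leq0$, then the positive kernel $K_\cls$ is dominated near $0$ by a finite rank kernel, which is impossible since $\dim\cls=\infty$. Thus $h>0$, and $\vp=c/\sqrt h$ has the required property.
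\end{proof}

We also need a simple Hartogs type fact.

\begin{lem}\label{lem hartogs}
Let $\mathcal N$ be a subspace of $L^2(\partial\B_2)$ that is invariant under multiplication by $z_1$ and $z_2$. If $\mathcal N$ contains $H^2$ with finite codimension, then $\mathcal N=H^2$.
\end{lem}

\begin{proof}
Otherwise $\mathcal N/H^2$ contains a joint eigenvector. That is, there are a unit vector $v\perp H^2$ and $\mu\in\C^2$ with $g_a=(z_a-\mu_a)v\in H^2$. These functions are nonzero, and
\[
1=\sum_a\|z_av\|^2=|\mu|^2+\|g_1\|^2+\|g_2\|^2,
\]
so $|\mu|<1$. Since $(z_2-\mu_2)g_1=(z_1-\mu_1)g_2$, there is $g\in\clo$ with $g_a=(z_a-\mu_a)g$. Near the sphere we have $|g|\leq C(|g_1|+|g_2|)$. Hence $v=g\in H^2$, a contradiction.
\end{proof}

We can now complete the classification.

\begin{proof}[Proof of Theorem \ref{thm intro main}]
Clearly (3) implies (2). If (2) holds, then $\rho^2K_\cls\equiv\vp(z)\overline{\vp(w)}$ for some inner $\vp$, which gives (1).

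Assume (1). Each automorphism $\chi$ of $\B_2$ induces a unitary weighted composition operator on $H^2$. This operator carries submodules to submodules and preserves condition (3). It replaces the kernel $K_\cls/K$ by its composition with $\chi$ in both variables, so it also preserves (1). We may therefore assume that $\cls$ contains a function that does not vanish at $0$.

Let $\vp$ be as in Proposition \ref{prop kernel}. There are positive finite rank kernels $F_1,F_2$ such that
\[
K_\cls+F_1=\vp(z)\overline{\vp(w)}K+F_2 .
\]
Let $\mathcal K$ be the Hilbert space with this reproducing kernel. The inclusion $J_1:\cls\to\mathcal K$ and the map $J_2:H^2\to\mathcal K$, $J_2h=\vp h$, are injective contractions. The operator $I-J_aJ_a^*$ has kernel function $F_a$, so $J_aJ_a^*\equiv I$. By injectivity, $J_a^*J_a\equiv I$ as well. In particular, both ranges are closed and have finite codimension. Thus
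\[
\cls_0=\{h\in H^2:\vp h\in\cls\}
\]
is a submodule of finite codimension. The operator $X:\cls_0\to\cls$, $Xh=\vp h$, is bounded, its range has finite codimension, and $X^*X\equiv I$.

Since $X$ intertwines the shifts, $Z=X^*X-I$ satisfies the Toeplitz relation of the sphere (see \cite{DJ}):
\[
\langle Zh,h\rangle=\sum_a\langle Zz_ah,z_ah\rangle\qquad(h\in\cls_0).
\]
Write $Z=\sum_j\pm\langle\cdot,e_j\rangle e_j$, a finite sum, and let $\sigma$ be normalized surface measure. Iterating the relation $m$ times, we get
\[
\langle Zh,h\rangle=\sum_j\pm\iint\langle\xi,\xi'\rangle^m(h\bar e_j)(\xi)\overline{(h\bar e_j)(\xi')}\,d\sigma(\xi)\,d\sigma(\xi').
\]
By dominated convergence, the right side tends to $0$. So $X$ is an isometry. For $h\in\cls_0$ and all polynomials $p,q$, it follows that
\[
\int p\bar q\,\big(|\vp h|^2-|h|^2\big)\,d\sigma=0,
\]
and therefore $|\vp h|=|h|$ a.e.\ on the sphere.

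In particular, $\vp q$ is bounded for each polynomial $q\in\cls_0$. These polynomials form the annihilator of the finite dimensional module $H^2/\cls_0$. Their common zeros are thus conjugates of joint eigenvalues of $(M_{z_1}^*,M_{z_2}^*)$, and so lie in the open ball. Hence $\vp$ is bounded near the sphere, and $\vp$ is inner.

Since $\vp\cls_0$ has finite codimension in $\cls$, Lemma \ref{lem hartogs} applies to $\bar\vp\cls+H^2$. So $\cls\subseteq\vp H^2$, which means that $\cls=\vp\cls_0$. This proves (3).

Finally, suppose $\vp'$ is another inner function as in (3). Lemma \ref{lem hartogs}, applied to $\bar\vp\vp'H^2+H^2$, gives $\bar\vp\vp'\in H^2$. By symmetry, the conjugate of this function is also in $H^2$, so it is constant.
\end{proof}

\section{Higher dimensions and the Bergman space}\label{sec local}

Here we prove Theorem \ref{thm intro local}. The idea is to continue the kernel of $\cls^\perp$ across the sphere, and then to divide by $\rho$ without losing finite rank. We write $z\cdot\zeta=\sum_jz_j\zeta_j$. The division lemma uses the family of hyperplanes $z\cdot\zeta=1$ much as it is used in rationality theorems for maps between balls \cite{Fo}.

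\begin{lem}\label{lem division}
Let $n\geq2$, and let $\Omega,\Omega'\subseteq\C^n$ be domains such that
\[
V=\{(z,\zeta)\in\Omega\times\Omega':z\cdot\zeta=1\}
\]
is nonempty. If $F$ is analytic on $\Omega\times\Omega'$ and $(1-z\cdot\zeta)F$ is a finite rank kernel, then so is $F$.
\end{lem}

\begin{proof}
We may work near a fixed point of $V$, at which $\zeta_1\neq0$, say. Write $(1-z\cdot\zeta)F$ as a finite sum of products. Among the functions of $z$ that occur, choose a maximal family $e_1,\ldots,e_m$ that is linearly independent over the polynomials. Then, for some nonzero polynomial $q$,
\begin{equation}\label{eq division}
q(z)(1-z\cdot\zeta)F(z,\zeta)=\sum_le_l(z)P_l(z,\zeta).
\end{equation}
Here each $P_l$ is a polynomial in $z$ whose coefficients are analytic germs in $\zeta$. Let $\mathbb F$ be the field of fractions of the restrictions to $V$ of all such polynomials. We claim that the $e_l$ are linearly independent over $\mathbb F$.

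If not, take a shortest relation $\sum_lc_le_l=0$, with one coefficient equal to $1$. The vector fields
\[
z_i\frac{\partial}{\partial\zeta_j}-z_j\frac{\partial}{\partial\zeta_i}
\]
are tangent to $V$, preserve $\mathbb F$, and annihilate the $e_l$. By minimality, they annihilate each $c_l$. They also span the tangent spaces of the fibres of the submersion $(z,\zeta)\mapsto z$ on $V$. Fix a point $(z^0,\zeta^0)\in V$ at which no denominator vanishes. Near this point, $c_l$ is an analytic function of $z$ alone. Since $c_l\in\mathbb F$, it is rational on each hyperplane $\{z:z\cdot\zeta=1\}$ with $\zeta$ near $\zeta^0$.

As $n\geq2$, the directions contained in those of these hyperplanes that pass through $z^0$ span $\C^n$. Choose a basis of such directions. Rescaling $\zeta$ translates the hyperplane, so $c_l$ is rational on every line near $z^0$ in each of these directions. A separately rational analytic function is rational \cite[Chapter IX]{BM}. This contradicts the choice of the $e_l$, and proves the claim.

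By the claim and \eqref{eq division}, each $P_l$ vanishes on $V$. Divide $P_l$ by $1-z\cdot\zeta$ as a polynomial in $z_1$. The remainder is independent of $z_1$ and vanishes on $V$, so it is zero. The quotient is again a polynomial in $z$ with coefficients analytic in $\zeta$. Hence $qF$ has finite rank, and so does $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intro local}]
Let $\mathcal H$ be the ambient space, and let $K_{\cls^\perp}=K-K_\cls$. Then
\begin{equation}\label{eq perp}
\rho^sK_{\cls^\perp}=1-K_\cls/K .
\end{equation}
So finite codimension implies finite defect.

For the converse, choose a smooth function $\chi$ on $\C^n$ that equals $1$ near $p$, and such that $f$ is bounded away from zero on $\B_n\cap\operatorname{supp}\chi$. Let $\Omega$ be a sufficiently small polydisc centred at $p$. Then $\rho(z,w)$ is bounded away from zero for $w\in\Omega$ and $z\in\B_n\cap\operatorname{supp}(1-\chi)$. The forms
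\[
\gamma_w=\frac{\bar\partial\chi}{f\,\rho(\cdot,w)^s}\qquad(w\in\Omega)
\]
are smooth, bounded and $\bar\partial$-closed on $\B_n$. For every such form $\gamma$, the equation $\bar\partial u=\gamma$ has a smooth solution with $\|u\|_\infty\leq C\|\gamma\|_\infty$ \cite{GL}. Solve it for each Taylor coefficient of $\gamma_w$ in $\bar w-\bar p$, and shrink $\Omega$. This gives uniformly bounded solutions of $\bar\partial u_w=\gamma_w$ that depend analytically on $\bar w$.

The function
\[
g_w=(1-\chi)\rho(\cdot,w)^{-s}+fu_w
\]
is analytic on $\B_n$, and $|g_w|\leq C(1+|f|)$. So $g_w\in\mathcal H$, and it depends analytically on $\bar w$. For $w\in\Omega\cap\B_n$, we have
\[
K_w-g_w=f\,(\chi K_w/f-u_w).
\]
The second factor is bounded and analytic, so $K_w-g_w\in\cls$. Therefore $\langle P_{\cls^\perp}g_w,g_z\rangle$ is an extension of $K_{\cls^\perp}(z,w)$ to $\Omega\times\Omega$, analytic in $z$ and $\bar w$.

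If $\cls$ has finite defect, then $\rho^sK_{\cls^\perp}$ has finite rank by \eqref{eq perp}. Since $\rho(p,p)=0$, we may apply Lemma \ref{lem division} $s$ times, with $\zeta=\bar w$. It follows that $K_{\cls^\perp}$ has finite rank, that is, $\dim\cls^\perp<\infty$.
\end{proof}

\section{Examples}\label{sec ex}

We close with three examples. The first shows that, in the Hardy space, the local hypothesis of Theorem \ref{thm intro local} cannot be dropped.

\begin{ex}\label{ex 1}
Let $\vp$ be a nonconstant inner function on $\B_2$. The defect operator of $\vp H^2$ has rank one. By Lemma \ref{lem hartogs}, applied to $\bar\vp H^2$, this submodule has infinite codimension.

Moreover, the commutators $[P_{\vp H^2},M_{z_a}]$ cannot both have finite rank. Otherwise Proposition \ref{prop symbol}, with $\cls=H^2$, would give $P_{\vp H^2}\equiv\psi$. Testing on $\vp H^2$ gives $\psi=1$, and the codimension would be finite.

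Finally, the submodule $\cls=\{\vp f:f\in H^2,\ f(0)=0\}$ satisfies
\[
K_\cls(z,w)/K(z,w)=\vp(z)\overline{\vp(w)}\big(2\langle z,w\rangle-\langle z,w\rangle^2\big).
\]
Its defect operator has two positive and three negative eigenvalues.
\end{ex}

The next example specializes Theorem \ref{thm intro main} to one generator.

\begin{ex}
Let $f\in H^2(\B_2)$ be nonzero. The submodule generated by $f$ has finite defect if and only if $f$ is the product of an inner function and a cyclic vector. In this case the defect operator has rank one.

Indeed, such a product generates a submodule $\vp H^2$. Conversely, if $f$ generates $\vp\cls_0$ as in Theorem \ref{thm intro main}, then $g=f/\vp$ generates $\cls_0$. The zero set of $g$ is then finite, and hence empty. A proper submodule of finite codimension has a common zero in $\B_2$, so $\cls_0=H^2$.
\end{ex}

The last example shows that Theorem \ref{thm intro main} fails on the bidisc.

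\begin{ex}
Let $b$ be an infinite Blaschke product. On $H^2(\mathbb D^2)$, the inner projections of $b(z_1)$ and $z_2$ commute, because these functions depend on different variables (see \cite{DPS}). So $\cls=b(z_1)H^2(\mathbb D^2)+z_2H^2(\mathbb D^2)$ is a submodule, and the quotient of its kernel by the Szeg\H{o} kernel of the bidisc is
\[
1-\big(1-b(z_1)\overline{b(w_1)}\big)(1-z_2\bar w_2).
\]
This kernel has rank three. However, the common zero set of $\cls$ has infinitely many isolated points. Hence $\cls$ is not the product of an inner function with a submodule of finite codimension.
\end{ex}

\end{document}
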